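# A short proof of the Ramsey bounds for degree-monotone paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three theorems of Caro, Yuster and Zarb on Ramsey numbers for degree-monotone paths. Their hardest result, $M_k(3)\le 2^k-1$ for $k\ge4$, follows from a one-line double count and a pair of antipodal vertices of the $k$-cube. In a separate final section we show that $M_k(3)=2^k-\Theta(k)$, which answers one of their questions.

## 1. Introduction

A path $v_1\dots v_m$ in a graph is *degree-monotone*, or simply *monotone*, if $d(v_1)\le\dots\le d(v_m)$. Its *order* is $m$. Given a $k$-colouring of the edges of $K_n$, let $G_i$ be the spanning subgraph of colour $i$, and let $d_i$ denote degree in $G_i$.

Call the colouring *good* for $(m_1,\dots,m_k)$ if no $G_i$ has a monotone path of order $m_i$. Let $M(m_1,\dots,m_k)$ be the least $M$ such that no $K_n$ with $n\ge M$ has a good colouring. Write $M_k(m)$ when every $m_i$ equals $m$.

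Caro, Yuster and Zarb [3, Theorems 1.2–1.4] proved the following for $k\ge2$ and $m,m_i\ge3$.

**Theorem A.** $M(m_1,\dots,m_k)\le\prod_{i}(m_i-1)+1$, and
$$\frac{(m-1)^k}{2}+\frac{m-1}{2}+1\le M_k(m)\le (m-1)^k+1 .$$

**Theorem B.** $M_2(3)=4$, $M_3(3)=8$, and $\frac34 2^k+2\le M_k(3)\le 2^k-1$ for $k\ge4$.

**Theorem C.** $M(3,m)=2(m-1)$.

I know of no later improvement of these bounds and no other proof of Theorems B and C. The recent paper of Caro and Tuza [4] treats the corresponding Turán problem.

Most of the work in [3] goes into the upper bound of Theorem B. Two structural lemmas on bipartite graphs are proved there, using minimal counterexamples and repeated applications of Hall's theorem. The largest colour class is then estimated, and two pigeonhole arguments and a parity argument lead to a numerical inequality. This is checked separately for $k=4,\dots,9$ and for $k\ge10$.

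**What is new.** Sections 2–5 prove all three theorems in full, without using any outside result.

* The single inequality (1) replaces both structural lemmas [3, Lemmas 3.1 and 3.3]. It also reduces Theorem C to a few lines.
* The counting argument and case check of [3, Lemma 3.6] are replaced by exhibiting one edge that would need two colours. This works for all $k\ge4$ at once.
* Theorem A already had a short proof, and we keep its ideas while shortening it. The upper bound needs no theorem on tournaments. The lower bound comes from one greedy step, started at the trivial case $k=1$, which also serves for Theorem B.

The same viewpoint gives a stronger result for large $k$.

**Theorem D.** For $k\ge41$,
$$2^k-21k\le M_k(3)\le 2^k-\frac k2+2 .$$

In particular $M_k(3)/2^k\to1$, which answers [3, Problem 5.2]. Theorem D is proved in Section 6 and is not used for Theorems A–C.

**Borrowed ideas.** The labelling in Section 2 is Seidenberg's [6]; compare [4, Lemma 8]. Joining good colourings of distinct sizes, and encoding bipartitions by binary words, both appear in [3]. So does the observation on local maxima and minima that opens Section 3; see also [4, Example 3]. Weighting edges by reciprocal degrees is a standard device [2, Proposition 1.3]. The rounding in Section 6 follows Beck and Fiala [1]; see [5] for its multicolour form.

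## 2. Proof of Theorem A

**Upper bound.** Take a good colouring of $K_n$. For each $i$, order the vertices by nondecreasing $d_i$. Let $\ell_i(v)$ be the largest order of a path in $G_i$ that increases in this ordering and ends at $v$. Then $1\le\ell_i(v)\le m_i-1$. If $uv$ has colour $i$ and $u$ precedes $v$, then $\ell_i(u)<\ell_i(v)$. So $v\mapsto(\ell_1(v),\dots,\ell_k(v))$ is injective, and $n\le\prod_i(m_i-1)$.

**Lower bound.** Put $q=m-1$. Call $n$ *$k$-good* if $K_n$ has a $k$-colouring that is good for $(m,\dots,m)$.

**Lemma 1.** If $N\ge q$ and every $n\le N$ is $k$-good, then every $n\le N':=N+(N-1)+\dots+(N-q+1)$ is $(k+1)$-good.

*Proof.* Put the $n$ vertices into boxes of capacities $N,N-1,\dots,N-q+1$, filling each box before starting the next. The nonempty boxes have distinct sizes. Use a good $k$-colouring inside each box and colour $k+1$ between boxes. In the new colour, a vertex in a box of size $s$ has degree $n-s$. So there are at most $q$ different degrees, and adjacent vertices have different degrees. A monotone path in this colour therefore has order at most $q$. ∎

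Note that $N'-\frac q2=q\,(N-\frac q2)$. Every $n\le q$ is $1$-good, so by induction every $n\le\frac{q^k}2+\frac q2$ is $k$-good. This proves Theorem A. ∎

## 3. Graphs with no monotone path of order 3

Let $G$ be such a graph. Call a vertex *paired* if it is an end of an isolated edge.

No vertex $v$ has distinct neighbours $u,w$ with $d(u)\le d(v)\le d(w)$. Two things follow: an edge whose ends have equal degree is isolated, and no vertex has neighbours of both smaller and larger degree.

Let $A$ be the set of vertices that have a neighbour of smaller degree. Let $B$ be the set of all other unpaired vertices, including the isolated vertices. Then every non-isolated edge joins some $a\in A$ to some $b\in B$, and $d(a)\ge d(b)+1$.

**Lemma 2.** Either $G$ is a perfect matching or $|B|\ge|A|+1$. If $|B|=|A|+1$, then every vertex of $A$ is adjacent to every vertex of $B$.

*Proof.* This is clear if $A=\emptyset$. Otherwise
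$$|A|=\sum_{b\in B}\ \sum_{a\in N(b)}\frac1{d(a)}\ \le\ \sum_{b\in B}\frac{d(b)}{d(b)+1}\ \le\ |B|\,\frac{|A|}{|A|+1}.\tag{1}$$
So $|B|\ge|A|+1$, and equality forces $d(b)=|A|$ for every $b\in B$. ∎

Give the label $0$ to the vertices of $A$ and the label $1$ to those of $B$. Give opposite labels to the two ends of each isolated edge. We call this a *standard labelling*. Adjacent vertices get different labels, and the number of ones minus the number of zeros is $|B|-|A|$.

## 4. Proof of Theorem B

### Upper bounds

Take a good colouring of $K_n$ with $m=3$. Let $A_i,B_i$ be the sets of Section 3 for $G_i$. Fix a standard labelling of each $G_i$, and write $v_i$ for the label of $v$. Then
$$\text{if } uv \text{ has colour } i, \text{ then } u_i\ne v_i. \tag{2}$$
So the words $(v_1,\dots,v_k)$ are distinct, and we identify the vertices with these points of the cube $\{0,1\}^k$. Call the other $h=2^k-n$ points *holes*. Each coordinate is $1$ on exactly half of the cube, so
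$$|B_i|-|A_i|\le h. \tag{3}$$
Write $e_i$ for the $i$th unit vector, and add modulo $2$.

**Lemma 3.** For each vertex $v$, there is at most one colour $i$ such that $v$ is paired in $G_i$ and $v+e_i$ is not a hole.

*Proof.* Suppose $i\ne j$ are two such colours. By (2), the edge from $v$ to $v+e_i$ has colour $i$, so it is an isolated edge of $G_i$. Likewise the edge from $v$ to $v+e_j$ is an isolated edge of $G_j$. But the edge from $v+e_i$ to $v+e_j$ meets both, and by (2) it has colour $i$ or $j$. This is a contradiction. ∎

**The case $h=0$ is impossible for $k\ge2$.** By (3) and Lemma 2, every $G_i$ would be a perfect matching. This gives $k=n-1=2^k-1$, which is false.

**The case $h=1$ is impossible for $k\ge4$.** By (3) and Lemma 2, for each $i$ all edges between $A_i$ and $B_i$ have colour $i$. Let $z$ be the hole, and put
$$u=z+e_1+e_2,\qquad v=z+e_3+\dots+e_k .$$
Each of $u,v$ differs from $z$ in at least two coordinates, so by Lemma 3 each is paired in at most one colour. Hence there are at least $k-2\ge2$ colours $i$ in which neither is paired. For each such $i$ we have $u_i\ne v_i$, so one of $u,v$ lies in $A_i$ and the other in $B_i$. Thus the edge $uv$ has two different colours, a contradiction.

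Therefore $M_k(3)\le2^k$ for $k\ge2$, and $M_k(3)\le 2^k-1$ for $k\ge4$.

### Lower bounds

By Section 2 with $q=2$, the number $3$ is $2$-good and every $n\le5$ is $3$-good. As in [3], we also need good $3$-colourings of $K_6$ and $K_7$. Take three disjoint pairs of vertices $P_0,P_1,P_2$.

* **$K_6$.** Colour $0$ consists of the three edges inside the pairs. Split the four edges between $P_1$ and $P_2$ into two perfect matchings $F_1,F_2$. For $i=1,2$, colour $i$ consists of $F_i$ and all edges between $P_i$ and $P_0$. Every edge of colour $i$ then joins a vertex of degree $3$ to a vertex of smaller degree.
* **$K_7$.** Add a vertex $c$, and read indices modulo $3$. Colour $i$ consists of all edges between $P_i$ and $P_{i+1}\cup\{c\}$, together with the edge inside $P_{i+2}$. Each colour class is the disjoint union of $K_{2,3}$ and $K_2$.

None of these colour classes has a monotone path of order $3$, so every $n\le7$ is $3$-good. Hence $M_2(3)=4$ and $M_3(3)=8$.

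For $q=2$, Lemma 1 doubles $N-1$. So for $k\ge3$ every $n\le 6\cdot2^{k-3}+1=\frac34 2^k+1$ is $k$-good. This proves Theorem B. ∎

## 5. Proof of Theorem C

Taking $G_1=K_{m-1,m-2}$ and $G_2$ its complement gives a colouring of $K_{2m-3}$ that is good for $(3,m)$.

Now suppose $K_n$ has a good colouring with $n\ge2m-2$. The two classes of a standard labelling of $G_1$ are cliques of $G_2$. A clique sorted by degree gives a monotone path, so each class has at most $m-1$ vertices, and hence exactly $m-1$. By Lemma 2, $G_1$ is a perfect matching.

Thus $G_2$ is regular, and all its paths are monotone. Traverse one class and then step to the other, where the last vertex has $m-2\ge1$ neighbours. This is a monotone path of order $m$ in $G_2$, a contradiction. ∎

## 6. A further result: proof of Theorem D

Throughout this section $k\ge41$ and $m=3$.

### Upper bound

Keep the notation of Section 4. We must show that $h\ge k/2-1$, so we may assume $h\le k$.

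By Lemma 3, there are at most $n+kh$ pairs $(v,i)$ with $v$ paired in $G_i$. Since $|B_i|\ge|A_i|$, the sum $S=\sum_i|B_i|$ satisfies $2S\ge(k-1)n-kh$. The first inequality in (1), together with (3), gives
$$h\ge|B_i|-|A_i|\ge\sum_{b\in B_i}\frac1{d_i(b)+1}.$$
Sum over $i$, and use $1/t\ge2\lambda-\lambda^2t$, valid for $t>0$, with $\lambda=k/n$. Each edge is counted at most once in $\sum_i\sum_{b\in B_i}d_i(b)$, and $S\le kn$. Hence
$$kh\ \ge\ \frac kn\bigl((k-1)n-kh\bigr)-\frac{k^2}{n^2}\Bigl(\frac{n^2}2+kn\Bigr).$$
Dividing by $k$ gives
$$h\ \ge\ \frac k2-1-\frac{k(h+k)}n\ \ge\ \frac k2-1-\frac{2k^2}{2^k-k}\ >\ \frac{k-3}2 .$$
As $h$ is an integer, $h\ge k/2-1$.

### Lower bound

We construct a fractional colouring and round it.

**Lemma 4.** Suppose each edge $f$ of a graph has weights $p_1(f),\dots,p_k(f)\ge0$ with sum $1$. Then each edge $f$ can be given a colour $i$ with $p_i(f)>0$ in such a way that
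$$\Bigl|d_i(x)-\sum_{f\ni x}p_i(f)\Bigr|<4\qquad\text{for all vertices } x \text{ and colours } i.$$

*Proof.* Call a weight *floating* if it lies in $(0,1)$, and suppose that $F>0$ weights are floating. We change only these, preserving

* the sum $\sum_i p_i(f)$ for each edge $f$ that has a floating weight, and hence has at least two;
* each sum $\sum_{f\ni x}p_i(f)$ that has at least five floating terms.

Each weight occurs in at most one sum of the first kind and at most two of the second. So we have imposed at most $F/2+2F/5<F$ homogeneous linear conditions on the change. Move along a nonzero solution until some floating weight reaches $0$ or $1$, and repeat.

Eventually all weights are $0$ or $1$, and they define a colouring. Each sum $\sum_{f\ni x}p_i(f)$ stays constant until it has at most four floating terms. Each of those terms then changes by less than $1$ in total. ∎

Let $R$ be a $40$-regular graph on $\{1,\dots,k\}$; for instance, join $i$ to $i\pm1,\dots,i\pm20$ modulo $k$. Take as holes the $21k+1$ points of
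$$H=\{0\}\cup\{e_1,\dots,e_k\}\cup\{e_i+e_j: ij\in E(R)\},$$
and put $V=\{0,1\}^k\setminus H$.

Let $\rho$ be Hamming distance. For distinct points $x,y$ of the cube, put $p_i(xy)=1/\rho(x,y)$ if $x_i\ne y_i$, and $p_i(xy)=0$ otherwise. Then $\sum_ip_i(xy)=1$. By symmetry, the sum of $p_i(xy)$ over all points $y\ne x$ of the cube is a constant $D$, independent of $x$ and $i$. So for $x\in V$,
$$\sum_{y\in V\setminus\{x\}}p_i(xy)=D-L_i(x),\qquad\text{where}\quad L_i(x)=\sum_{z\in H,\ z_i\ne x_i}\frac1{\rho(x,z)} .$$
Exactly $41$ holes $z$ have $z_i=1$. There are two cases.

* If $x_i=1$, then $L_i(x)$ has $21k-40>20k$ terms, each at least $1/k$. So $L_i(x)>20$.
* If $x_i=0$, let $w\ge2$ be the number of ones in $x$. The hole $e_i$ is at distance $w+1\ge3$ from $x$. Of the $40$ holes $e_i+e_j$, at most $w$ have $x_j=1$, and these are at distance $w$. The rest are at distance $w+2\ge4$. So $L_i(x)\le\frac13+1+\frac{40}4<12$.

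Apply Lemma 4 to the complete graph on $V$. In the resulting colouring, $d_i(x)>D-16$ when $x_i=0$, and $d_i(x)<D-16$ when $x_i=1$. Every edge of colour $i$ joins vertices that differ in coordinate $i$. So along any path in $G_i$ the degrees lie alternately above and below $D-16$, and no path of order $3$ is monotone.

Hence $M_k(3)\ge|V|+1=2^k-21k$. This proves Theorem D. ∎
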